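\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\b{\mathfrak{b}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\t{\mathfrak{t}}
\def\ev{{\overline{0}}}
\def\od{{\overline{1}}}
\def\sub{\subseteq}
\def\Spec{\operatorname{Spec}}
\def\Lie{\operatorname{Lie}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Affine Spherical Supervarieties]{An Elementary Proof of the Characterization of Affine Spherical Supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sherman characterized affine spherical supervarieties by their highest weight functions. We prove his theorem without quotients of supergroups or any structure theory of their orbits. The main step is a short computation with the Leibniz rule and Poincar\'e--Birkhoff--Witt monomials, which reduces the question to the orbit of an ordinary algebraic group.
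\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $X$ be an affine supervariety with an action of a complex quasireductive supergroup $G$, and let $B$ be a hyperborel subgroup of $G$. One calls $X$ spherical for $B$ when $B$ has an open orbit on it. We would like to recognize this property from the algebra $\C[X]$, using as little supergeometry as possible.

For reductive groups the answer goes back to Vinberg and Kimelfeld \cite{VK}: each highest weight must occur at most once in $\C[X]$. Sherman showed that in the super setting exactly one more condition is needed, namely that no nonzero highest weight function is nilpotent \cite[Theorem 5.5]{Sh}. We give a new proof of this result, stated below as Theorem \ref{main}.

The difficulty is to produce the open orbit. The proof in \cite{Sh}, which is the only earlier one we know of, uses the fact that an orbit map is a submersion if pullback along it is injective \cite[Proposition 3.11]{Sh}. That fact is obtained by factoring the orbit map through the quotient $B/K$ by the stabilizer. It therefore depends on knowing that $B/K$ is a superscheme and that $B/K\to X$ is an immersion. These are substantial theorems: see Masuoka--Zubkov \cite{MZ} and Masuoka--Takahashi \cite{MT} for the first, and Bovdi--Zubkov \cite{BZ} for a general form of the second.

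We replace them by the following argument (Proposition \ref{key}). Take a point $x$ at which no nonzero highest weight function vanishes. Let $P$ be the ideal of the ordinary orbit $B_0x$, and suppose the odd vector fields from $\Lie B$ span $q$ directions at $x$, with dual odd functions $\xi_1,\dots,\xi_q$. Since $q$ derivations cannot carry $P^{q+1}$ out of $P$, one finds $P^{q+1}=0$. In particular $\xi_1\cdots\xi_qP=0$, and differentiating this identity $q$ times shows that the $\xi_j$ generate $P$ near $x$. So the $q$ odd directions, together with those tangent to $B_0x$, fill the tangent space.

Beyond standard foundations, we use Krull's intersection theorem, Lie's theorem, the spanning half of the PBW theorem, and the description of the tangent space to an orbit of an ordinary algebraic group. No result of \cite{Sh} is assumed.

Several ingredients are taken from earlier work. Lemma \ref{euler} is the order of vanishing argument of \cite[Proposition 3.15]{Sh}, written with an Euler vector field. Lemma \ref{lie} is a case of Kac's version of Lie's theorem (\cite{Kac}, \cite[Lemma 1.37]{CW}). The comparison of conditions (2), (3) and (4) in Theorem \ref{main}, and the choice of the point $x$, follow \cite{Sh} and the classical case. Our contribution is the proof of Proposition \ref{key}. Its first step is suggested by Koszul's coinduced description of the functions on a supergroup \cite{Kos}. Its second step is a hands-on instance of the equality $\operatorname{Ann}(\xi_1\cdots\xi_q)=(\xi_1,\dots,\xi_q)$ for odd regular sequences \cite{Sch}.

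\subsection{Structure of paper}
Section 2 fixes conventions. Section 3, the core of the paper, gives a criterion for a point to lie in an open orbit. Section 4 recalls hyperborels and produces highest weight functions. The theorem is deduced in section 5, and section 6 illustrates the argument with two examples.

\section{Supergeometry}

The ground field is $\C$; the proofs apply unchanged to any algebraically closed field of characteristic zero.

\subsection{Notation and terminology}
Throughout, $X=\Spec A$ is an affine supervariety in the sense of \cite{Sh}, with $A=\C[X]=A_\ev\oplus A_\od$. We need only the following parts of the definition:
\begin{itemize}
\item $A$ is a finitely generated supercommutative algebra;
\item $X$ is irreducible;
\item a function whose restriction to a nonempty open subscheme is zero is itself zero.
\end{itemize}
We write $X_0=\Spec A/(A_\od)$, which need not be reduced. Points are always closed points, and $\m_x$ is the kernel of the evaluation map $A\to\C$, $f\mapsto f(x)$. Odd functions vanish at every point. By the Nullstellensatz, a function is nilpotent exactly when it vanishes at every point. Hence, by irreducibility, a product of non-nilpotent functions is non-nilpotent.

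\begin{lemma}\label{krull}
For every point $x$ we have $\bigcap_n\m_x^n=0$.
\end{lemma}

\begin{proof}
The ring $A_\ev$ is Noetherian and $A$ is a finite module over it. Put $I=\m_x\cap A_\ev$. Then $\m_x=I\oplus A_\od$ and $A_\od A_\od\sub I$, so $\m_x^2\sub IA$. By Krull's theorem \cite[Theorem 10.17]{AM}, each $f\in\bigcap_nI^nA$ is killed by some $s\in1+I$. Thus $f$ restricts to zero on the neighborhood of $x$ where $s$ is invertible, and so $f=0$.
\end{proof}

\subsection{Tangent spaces}
The tangent space $T_xX\cong(\m_x/\m_x^2)^*$ consists of the linear maps $\delta:A\to\C$ satisfying
\[
\delta(fg)=\delta(f)g(x)+f(x)\delta(g).
\]
Its even part is $T_xX_0$. A superderivation $u$ of $A$ has a value $u_x\in T_xX$, given by $u_x(f)=u(f)(x)$.

\section{Supergroups and their Actions}

\subsection{Actions}
Let $H$ be a connected affine algebraic supergroup acting on $X$, and let $\h=\Lie H$. Then $\h$ acts on $A$ by superderivations. The underlying algebraic group $H_0$ acts rationally on $A$, and the differential of this action is the action of $\h_\ev$.

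\begin{definition}
We say $H$ has an open orbit through $x$ if the evaluation map $\h\to T_xX$, $u\mapsto u_x$, is surjective.
\end{definition}

Up to sign this map is the differential at the identity of the orbit map $H\to X$, so this is the notion used in \cite{Sh}.

Let $Y$ be the closure of the set $H_0x$, regarded as a reduced variety. We use one classical fact, valid in characteristic zero \cite[1.8 and 6.7]{Bo}: the orbit $H_0x$ is smooth and open in $Y$, and
\begin{equation}\label{classical}
T_xY=\{u_x:u\in\h_\ev\}.
\end{equation}

\subsection{Open orbits and stable subspaces}
Fix a point $x$ and write $\m=\m_x$.

\begin{lemma}\label{euler}
If $H$ has an open orbit through $x$, then $\m$ contains no nonzero $\h$-stable subspace.
\end{lemma}

\begin{proof}
Choose homogeneous $y_i\in\m$ giving a basis of $\m/\m^2$, and $v_i\in\h$ of the same parities whose values at $x$ form the dual basis. The even derivation $E=\sum_iy_iv_i$ maps $A$ into $\m$ and is the identity on $\m/\m^2$. Hence it acts on $\m^n/\m^{n+1}$ as multiplication by $n$.

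If $V\sub\m^n$ is $\h$-stable and $n\geq1$, then $E(V)\sub\m V\sub\m^{n+1}$, which forces $V\sub\m^{n+1}$. Induction and Lemma \ref{krull} give $V=0$.
\end{proof}

The converse is the main step.

\begin{prop}\label{key}
If $\m$ contains no nonzero $\h$-stable subspace, then $H$ has an open orbit through $x$.
\end{prop}

\begin{proof}
Let $P$ be the ideal of functions vanishing at every point of $H_0x$, so that $A/P=\C[Y]$. We have $A_\od\sub P\sub\m$, and $P$ is stable under $H_0$, hence under $\h_\ev$.

Choose a basis $z_1,\dots,z_p,u_1,\dots,u_q$ of $\h_\od$ in which the $z_i$ span the kernel of $\h_\od\to T_xX$. The values $(u_i)_x$ are linearly independent functionals on $A_\od$, so there are $\xi_1,\dots,\xi_q\in A_\od$ for which $\big(u_i(\xi_j)(x)\big)$ is the identity matrix.

\smallskip
\emph{Step 1: $P^{q+1}=0$.}
By the PBW theorem \cite[chapter 6]{Mu}, the enveloping algebra $U(\h)$ is spanned by the elements
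\[
z_{i_1}\cdots z_{i_k}\,u_{j_1}\cdots u_{j_l}\,D,\qquad k\geq0,\quad 0\leq l\leq q,\quad D\in U(\h_\ev).
\]
Each of them maps $P^{q+1}$ into $\m$. If $k>0$, this is because $z_{i_1}(A)\sub\m$. If $k=0$, it is because $D$ preserves $P^{q+1}$ and each $u_j$ maps $P^{n+1}$ into $P^n$, so that the result lies in $P$. Thus $U(\h)P^{q+1}$ is an $\h$-stable subspace of $\m$, and it is zero by hypothesis.

\smallskip
\emph{Step 2: there is $c\in A$ with $c(x)\neq0$ and $cP\sub(\xi_1,\dots,\xi_q)$.}
Let $f\in P$. By Step 1 we have $\xi_1\cdots\xi_qf=0$. Apply $u_q\cdots u_1$ to this identity and expand by the Leibniz rule. A term in which some $\xi_j$ is not differentiated lies in $(\xi_1,\dots,\xi_q)$. In every other term, each $\xi_j$ receives exactly one of the $q$ derivations and $f$ receives none. These terms add up to $cf$, where
\[
c=\sum_{\sigma\in S_q}\pm\,u_{\sigma(1)}(\xi_1)\cdots u_{\sigma(q)}(\xi_q).
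\]
Hence $cf\in(\xi_1,\dots,\xi_q)$. Only $\sigma=1$ contributes at $x$, so $c(x)=\pm1$. (If $q=0$, then $P=0$ and $c=1$.)

\smallskip
\emph{Step 3: every $\delta\in T_xX$ comes from $\h$.}
After subtracting $\sum_i\delta(\xi_i)(u_i)_x$, we may assume $\delta(\xi_j)=0$ for all $j$. Since also $\xi_j(x)=0$, the map $\delta$ kills the ideal $(\xi_1,\dots,\xi_q)$. For $f\in P$, Step 2 now gives
\[
0=\delta(cf)=c(x)\delta(f).
\]
Therefore $\delta(P)=0$, which means $\delta\in T_xY$. By \eqref{classical}, $\delta$ is the value of an element of $\h_\ev$.
\end{proof}

\section{Quasireductive Supergroups and Hyperborels}

From now on the supergroup acting on $X$ is a quasireductive supergroup $G$, meaning that $G_0$ is reductive. Put $\g=\Lie G$.

\subsection{Hyperborels}
Following \cite{Sh}, a hyperborel of $\g$ is a subalgebra $\b$ which is maximal among those for which $\b_\ev$ is a Borel subalgebra of $\g_\ev$ and
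\begin{equation}\label{hyper}
[\b_\od,\b_\od]\sub[\b_\ev,\b_\ev].
\end{equation}
We have $\b=\t\ltimes\n$, where $\t\sub\b_\ev$ is a Cartan subalgebra of $\g_\ev$ and $\n=[\b_\ev,\b_\ev]\oplus\b_\od$. The corresponding connected subgroups of $G$ are the hyperborel subgroup $B$, its maximal torus $T$, and its maximal unipotent subgroup $N$.

\subsection{Highest weight functions}
The algebra of invariants $A^N$ is the direct sum of its $T$-weight spaces $A^N_\lambda$. The elements of $A^N_\lambda$ are the $B$-highest weight functions of weight $\lambda$. A nonzero one spans a line stable under both $\b$ and $B_0$.

\begin{remark}
As usual, $A^N$ is the space of functions killed by $\n$. To see the less obvious inclusion, let $\n f=0$ and let $a:N\times X\to X$ be the action. Expand $a^*f-1\otimes f\in\C[N]\otimes A$ in a homogeneous basis of $A$. The coefficients vanish at the identity and are killed by $\n$, acting by left translation. They are zero by Lemma \ref{euler} applied to $N$ acting on itself.
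\end{remark}

\begin{lemma}\label{lie}
Every nonzero $\b$-stable subspace $V\sub A$ contains a nonzero highest weight function.
\end{lemma}

\begin{proof}
The solvable Lie algebra $\b_\ev$ acts locally finitely on $A$. By Lie's theorem it has an eigenvector in $V$, and there is a basis $w_1,\dots,w_r$ of $\b_\od$ with $[\b_\ev,w_i]\sub\langle w_1,\dots,w_i\rangle$. Choose a $\b_\ev$-eigenvector $f\in V$ killed by $w_1,\dots,w_i$, with $i\geq0$ as large as possible.

Suppose $i<r$, and put $w=w_{i+1}$, so that $wf\neq0$. For $y\in\b_\ev$ we have $ywf=[y,w]f+wyf\in\C wf$, so $wf$ is again a $\b_\ev$-eigenvector. By \eqref{hyper}, $[\b_\od,\b_\od]$ kills $f$, so $w_jwf=-ww_jf$ for all $j$. This gives $w_jwf=0$ for $j\leq i+1$, contrary to the choice of $i$. Hence $i=r$, and $f$ is a weight vector killed by $\n$.
\end{proof}

\section{Spherical Supervarieties}

Recall that $X$ is spherical for $B$ if $B$ has an open orbit through some point. The previous two sections identify these points.

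\begin{prop}\label{point}
The hyperborel $B$ has an open orbit through $x$ if and only if no nonzero highest weight function vanishes at $x$.
\end{prop}

\begin{proof}
By Lemma \ref{lie}, the second condition says that $\m_x$ contains no nonzero $\b$-stable subspace. Apply Lemma \ref{euler} and Proposition \ref{key} with $H=B$.
\end{proof}

\begin{remark}\label{even}
As $X_0$ may be nonreduced, its sphericity for $B_0$ could mean either that $\b_\ev\to T_xX_0$ is onto for some $x$, or that some orbit $B_0x$ is dense. The first implies the second, since \eqref{classical} then gives $\dim B_0x=\dim T_xX_0\geq\dim X_0$. Below we prove the first and use only the second, so the theorem holds with either reading.
\end{remark}

\begin{thm}[Sherman]\label{main}
Suppose the quasireductive supergroup $G$ acts on the affine supervariety $X$, and let $B$, $N$, $T$ be as in section 4. The following conditions are equivalent.
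\begin{enumerate}
\item $X$ is spherical for $B$.
\item $X_0$ is spherical for $B_0$, and no nonzero $B$-highest weight function is nilpotent.
\item No nonzero $B$-highest weight function is nilpotent, and each $\C[X]^N_\lambda$ has dimension at most one.
\item The algebra $\C[X]^N$ is even, commutative and reduced, and it is multiplicity-free as a $T$-module.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2): Let $\b\to T_xX$ be surjective. Its even part $\b_\ev\to T_xX_0$ is then surjective too. By Proposition \ref{point}, a nonzero highest weight function does not vanish at $x$, so it is not nilpotent.

(2)$\implies$(3): Let $B_0x$ be dense. If $f\in A^N_\lambda$ vanishes at $x$, then it vanishes on $B_0x$ and hence at every point. It is then nilpotent, and so zero. Thus evaluation at $x$ embeds $A^N_\lambda$ in $\C$.

(3)$\implies$(4): The odd part of an element of $A^N_\lambda$ lies in $A^N_\lambda$ and has square zero, so it is zero. Hence $A^N$ is even, and therefore commutative. Order the character lattice of $T$ lexicographically. If $f\in A^N$ is nonzero with leading weight component $f_\lambda$, then $f^n$ has the component $f_\lambda^n\neq0$ in weight $n\lambda$. So $A^N$ is reduced. It is multiplicity-free by assumption.

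(4)$\implies$(1): The weights of $A^N$ generate a subgroup of the character lattice of $T$, and finitely many of them suffice to generate it. Let $f_1,\dots,f_m$ be nonzero highest weight functions with these weights. They are not nilpotent, so there is a point $x$ where none of them vanishes.

Let $f$ be any nonzero highest weight function. Its weight is an integer combination of the weights of the $f_i$, so there are monomials $g,g'$ in the $f_i$ such that $fg$ and $g'$ have the same weight. We have $fg\neq0$ because $f$ and $g$ are not nilpotent. As $A^N$ is multiplicity-free, $fg$ is a nonzero scalar multiple of $g'$, and so $f(x)\neq0$. By Proposition \ref{point}, $B$ has an open orbit through $x$.
\end{proof}

\section{Examples}

The first example shows how the proof locates nilpotent highest weight functions.

\begin{example}
Let $G=OSP(1|2)$ and $X=G/T$, a space considered in \cite[section 5]{Sh}. Choose $x$ in the dense $B_0$-orbit of $X_0=SL(2)/T$, so that $P$ is the nilradical of $A$. Here $q\leq\dim\b_\od=1$, while $P^2\neq0$ because $X$ is smooth of odd dimension two. The computation in Step 1 shows that the nonzero $\b$-stable subspace $U(\b)P^2$ lies in $\m_x$. By Lemma \ref{lie} it contains a nonzero highest weight function. This function vanishes on $B_0x$, so it is nilpotent.
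\end{example}

The second shows that the one appeal to algebraic group orbits, in \eqref{classical}, cannot be replaced by an argument valid for all Lie superalgebras of vector fields.

\begin{example}
Let $\h$ be spanned by the vector field $s\partial_s+\sqrt2\,t\partial_t$ on $\Spec\C[s^{\pm1},t^{\pm1}]$. The monomials are eigenvectors with distinct eigenvalues, so every nonzero $\h$-stable subspace contains a unit and lies in no maximal ideal. However, the one-dimensional algebra $\h$ cannot surject onto a two-dimensional tangent space.
\end{example}

\end{document}
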